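# A short proof of sharper bounds for rainbow polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Flores-Peñaloza et al. on perfect rainbow polygons, including the exact values for at most seven colors and the $O(n\log n)$ algorithm. The proof also improves the best known upper bound from $7k/5+O(1)$ to $\lceil 4k/3\rceil-2$, and the best known lower bound from $20k/19-O(1)$ to $(12k-20)/11$.

## 1. Introduction

Let $S$ be a set of $n$ points in the plane, no three collinear, colored with $k$ colors that all occur. A *perfect rainbow polygon* is a simple polygon that contains exactly one point of each color, in its interior or on its boundary. The *rainbow index* $\rho(k)$ is the least $m$ such that every such $S$ has a perfect rainbow polygon with at most $m$ vertices.

**Previous results.** Flores-Peñaloza, Kano, Martínez-Sandoval, Orden, Tejel, Tóth, Urrutia and Vogtenhuber [1] determined $\rho(k)$ for $3\le k\le7$. For $k\ge5$ they proved
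$$
\frac{40\lfloor (k-1)/2\rfloor-8}{19}\ \le\ \rho(k)\ \le\ 10\Big\lfloor \frac k7\Big\rfloor+11, \tag{1}
$$
and they gave $O(n\log n)$ algorithms attaining their upper bounds. Biniaz [2] improved the upper bound to $7k/5+O(1)$. To my knowledge, these are the best previous bounds.

**Theorem.**

1. For $k\ge4$ we have $\rho(k)\le\lceil 4k/3\rceil-2$. A perfect rainbow polygon of at most this size (a triangle if $k=3$) can be found in $O(n\log n)$ time on a real RAM.
2. For $k\ge3$ we have $\rho(k)\ge k-1+\max\{0,(k-9)/11\}$.
3. The values $\rho(3),\dots,\rho(7)$ are $3,4,5,6,8$.

Parts 1 and 2 are new. They imply (1), whose left side is at most $k-1+(k-9)/19$ and whose right side is at least $(10k+17)/7$.

**What is simpler.** The upper bounds in [1, 2] construct a covering tree with few segments and forks, and then thicken it. The tree in [1] comes from a case analysis of seven-point sets, and the values $k\le7$ need a second case analysis. We write the polygon down directly from one observation. If $a,b,c$ are three points from left to right, then a vertical ray through $a$, arriving *from below or from above*, can turn onto the line $bc$ and collect $b$ and $c$. This one construction also gives the exact upper bounds for $k=4,5,6,7$.

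The lower bound in [1] converts polygons to trees, counts forks with multiplicities, decomposes the tree into two kinds of chains, and imports a series of structural lemmas from Dumitrescu, Gerbner, Keszegh and Tóth [3]. We only count segment endpoints, for a point set given by coordinates. No result of [1–3] is assumed.

**Borrowed ideas.** Grouping consecutive points into vertical slabs is common to [1–3]. From [1] come the rotating strip in Lemma 2, the use of a dense color and a limit polygon, and the configurations in Section 5. The idea of placing points in close pairs and charging segments to nearby endpoints comes from [3] and is also used in [1].

## 2. The upper bound

**Lemma 1.** *Suppose the points of $S$ have distinct $x$-coordinates. Let $\Sigma$ be a vertical strip with no point of $S$ on its boundary, and let $R$ be a set of $r\ge1$ points of $S$ to the right of $\Sigma$. In $O(n\log n)$ time one can construct a simple polygon $P$ with $2+\lceil 4r/3\rceil$ edges such that $P\cap S=(\Sigma\cap S)\cup R$.*

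*Proof.* Let $\Sigma=[0,w]\times\mathbb R$. Order $R$ from left to right, set aside its first $r\bmod 3$ points, and split the rest into consecutive triples. We first build an unbounded figure from $\Sigma$, which has two edges, and the following pieces.

* **A hook for each triple $a,b,c$ (4 edges).** Let $y=L(x)$ be the line $bc$. If $a$ is below this line, take the two points
$$\big(x_a-\varepsilon,\ L(x_a-\varepsilon)+\varepsilon\big),\qquad \big(x_a+\varepsilon,\ L(x_a+\varepsilon)-\varepsilon\big).$$
Join both to $c$, and draw a downward vertical ray from each. These four edges bound a Γ-shaped region containing $a,b,c$. If $a$ is above the line, use the mirror-image construction with upward rays.
* **A spike, if two points $b,c$ were set aside (3 edges).** With $L$ as before, attach to $\Sigma$ the triangle with vertices $c$ and $(w,L(w)\pm\varepsilon)$. This adds two edges and splits the right side of $\Sigma$ in two.
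* **A needle, if one point $a$ was set aside (2 edges).** Draw two coincident downward rays from $a$.

There are $2+\lceil4r/3\rceil$ edges in total. Take $\varepsilon>0$ smaller than half of every gap between the numbers $w$ and $x_p$, $p\in S$. For each hook or spike, also take $\varepsilon$ smaller than the vertical distance from $L$ to every point of $S\setminus\{b,c\}$ in the $x$-range of that piece. Then the hooks, the needle, and $\Sigma$ with its spike lie in disjoint vertical slabs, and they contain exactly the required points.

We close the figure without adding edges. Let its downward unbounded edges, including the sides of $\Sigma$, have abscissas
$$0=l_0<r_0<l_1\le r_1<\dots<l_d\le r_d .$$
Let $H$ be large. For $1\le i\le d$, cut the edge at $r_{i-1}$ at height $-H$, and tilt the ray at $l_i$ about its starting point so that it ends at $(r_{i-1},-H)$. Do the same for the upward edges at height $H$.

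Since $r\ge1$, the right side of $\Sigma$ is no longer a full line. So the only unbounded edges left are the line $x=0$ and two *outer* rays, one downward and one upward. Tilt these rays to end at $(0,-H^2)$ and $(0,H^2)$, and cut the line at those points. The result is one closed curve. It goes up the left side of $\Sigma$, around the upward pieces from right to left, down the right side of $\Sigma$, and around the downward pieces from left to right.

It remains to choose $H$. Let $W$ consist of $S$, the vertices of the unbounded figure, $(0,0)$ and $(w,0)$. Scale so that $W$ has diameter at most 1. Let $\gamma$ be the least positive difference of abscissas in $W$, and put $H=3/\gamma$.

An outer ray moves by at most $2/(H+1)<\gamma$ within $|y|\le H$. Any other ray moves by at most $1/(H-1)<\gamma$ within the horizontal band spanned by $W$. Thus inside this band no ray sweeps over a point of $W$ or reaches another piece. Outside the band, the edges keep their left-to-right order until they end. Hence the curve is simple, and no point of $S$ changes sides. After sorting, all steps take linear time. ∎

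Taking $\Sigma$ to the left of $S$, and one point of each color for $R$, already gives $\rho(k)\le\lceil4k/3\rceil+2$. This proves the upper bound in (1) and that of [2]. We save four more edges by putting three colors into $\Sigma$.

**Lemma 2.** *Let $k\ge3$. In $O(n\log n)$ time one can find affine coordinates in which the points of $S$ have distinct abscissas, some three consecutive points have three different colors, and every other color occurs to their right.*

*Proof.* Start with coordinates in which all abscissas are distinct and all ordinates are distinct. Take a minimal closed vertical strip containing all colors. Call the colors of its left and right boundary points red and green. By minimality:

> $(*)$ The open strip contains no red or green point, and contains a point of every other color.

Let $A$ be the red points on or left of the left boundary, and $B$ the green points on or right of the right boundary. Put $f_t(p)=x_p+ty_p$, and for $t\ge 0$ consider the moving strip
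$$\max_A f_t<f_t<\min_B f_t .$$
After replacing $y$ by $-y$ if necessary, this strip is empty for large $t$. Stop at the infimum of the times at which $(*)$ fails. By continuity, the open strip still has no red or green point, and the closed strip still has all colors. In particular, it has positive width.

We claim that one boundary line $\ell$ now contains points $p,q$ of two different colors, both absent from the open strip. Each boundary line contains a point of $A$ or $B$, so this is clear if a third color has disappeared from the open strip. Otherwise a red or green point is about to enter, say a red one. It is not in $A$, so it has so far stayed on the right of the strip. It therefore lies on the right boundary, together with a green point. This proves the claim.

Among the points of the closed strip whose color differs from those of $p$ and $q$, let $z$ be nearest to $\ell$. No point of $S$ has its $f_t$-value strictly between those of $p$ and $z$. At most one other point has the same value as $z$. Change $t$ slightly to break all ties, in the direction that puts $z$ on the near side of that point. Then $f_t$ or $-f_t$ is the required abscissa.

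For the running time, note that a point outside $A\cup B$ meets the boundary of the moving strip at most four times. These times correspond to its tangents to the fixed polygons $\operatorname{conv}A$ and $\operatorname{conv}B$, and are found by binary search. Sort these $O(n)$ events and scan them, keeping one counter per color. ∎

**Proof of part 1.** If $k=3$, take the triangle spanned by the three points of Lemma 2. If $k\ge4$, let $\Sigma$ contain just these three points, and let $R$ consist of one point of each other color to their right. Lemma 1 gives a perfect rainbow polygon with $2+\lceil4(k-3)/3\rceil=\lceil4k/3\rceil-2$ edges. ∎

## 3. From polygons to disjoint segments

Compactify the plane to a closed disk by adding one point at infinity for each oriented direction. A *bar* is a nonempty open interval of a line. It has two endpoints, possibly at infinity.

**Lemma 3.** *Let $k\ge3$, and let $X$ be any set of $k-1$ points, no three collinear. There are pairwise disjoint bars whose closures cover $X$ and which satisfy*
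$$\rho(k)\ge 2s\qquad\text{and}\qquad \rho(k)\ge s+V-1, \tag{2}$$
*where $s$ is the number of bars and $V$ is the number of their distinct endpoints.*

*Proof.* Put $m=\rho(k)$ and give the points of $X$ distinct colors. For each $j\ge1$, add finitely many points of the last color, keeping no three points collinear, so that every disk of radius $1/j$ centered within distance $j$ of the origin contains two of them. Let $P_j$ be a perfect rainbow polygon for this set with exactly $m$ vertices; subdivide edges if necessary. Then $X\subset P_j$, but any fixed disk lies in only finitely many $P_j$.

Pass to a subsequence in which the vertices converge, in cyclic order, to points $v_0,v_1,\dots,v_m=v_0$ of the compactified plane. We may also assume that the line of each edge either converges or leaves every bounded set. If the line of the $i$th edge converges and $v_{i-1}\ne v_i$, call the open interval of the limit line between $v_{i-1}$ and $v_i$ a *limit edge*. Limit edges are counted with multiplicity. Every other edge shrinks to a point or leaves every bounded set.

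Let $Z$ be the closed set formed by the limit edges and the finite $v_i$. We need three observations.

(i) *A point of the plane outside $Z$ is outside $P_j$ for large $j$.* Indeed, a small disk around it eventually misses $\partial P_j$, and cannot lie inside $P_j$. Hence $X\subset Z$. In particular, the $v_i$ do not all coincide, so every finite $v_i$ is an endpoint of a limit edge. Thus the closures of the limit edges cover $X$.

(ii) *Limit edges on different lines are disjoint.* Otherwise two edges of $P_j$ would cross for large $j$.

(iii) *A point $z\in Z$ other than the $v_i$ lies on an even number of limit edges.* Take a short segment that crosses $Z$ at $z$ and meets it nowhere else. For large $j$, its ends are outside $P_j$. It is crossed once by each edge whose limit contains $z$, and by no other edge.

On each line, take the connected components of the union of the limit edges lying on that line. These are our bars. They are disjoint by (ii), and their closures cover $X$ by (i). By (iii), each consists of at least two limit edges, so $m\ge2s$.

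Also by (iii), every endpoint of a limit edge is an endpoint of another limit edge of the same bar. Otherwise the edges of that bar would cover some nearby points an odd number of times.

Now walk through $v_0,v_1,\dots,v_m$. At least $V-1$ steps arrive at a point not visited before. For each bar, the last step along that bar arrives at an endpoint of an earlier step, by the previous paragraph. These are $s$ further steps, so $m\ge s+V-1$. ∎

Call a point set *generic* if no three points are collinear, no two spanned lines are parallel, and no three lines spanned by disjoint pairs are concurrent. Any finite set can be made generic by an arbitrarily small perturbation.

## 4. The lower bound

### The point set

Fix $k\ge3$ and let $t$ be large. All asymptotic notation refers to $t\to\infty$. Put $R_i=t^{ki}$ and $\eta_i=t^{i-k}$. For $1\le i\le\lfloor k/2\rfloor$, the $i$th *twin* is the pair
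$$a_i=R_i\,(1,\,2i),\qquad b_i=a_i+\eta_iR_i\,(1,\,2i-1).$$
Move each point by at most 1 to make the set generic, and delete the last $b_i$ if $k$ is even. This gives a set $X$ of $k-1$ points, in left-to-right order $a_1,b_1,a_2,b_2,\dots$.

We have $\eta_i\le1/t$. Every point $p$ of a twin before the $i$th has norm $O(R_{i-1})=o(\eta_iR_i)$. Therefore
$$
\begin{aligned}
\operatorname{slope}(pa_i)&=2i+o(\eta_i),\\
\operatorname{slope}(pb_i)&=2i-\eta_i+o(\eta_i),\\
\operatorname{slope}(a_ib_i)&=2i-1+o(1).
\end{aligned}\tag{3}
$$
Let $D_i$ be the closed disk with center $a_i$ and radius $R_i/\sqrt t$. These disks are disjoint, and $D_i$ contains twin $i$.

**Lemma 4.** *For large $t$ the following hold.*

* **(a)** *Lines spanned by two disjoint pairs of $X$ meet strictly to the left of the rightmost of the four points.*
* **(b)** *A line spanned by two points of $X$ outside twin $i$ misses $D_i$.*
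* **(c)** *If $\{p,p'\}$ is twin $i$, $q$ is in a later twin, and $q'$ is any fourth point of $X$, then the lines $pq$ and $p'q'$ meet in $D_i$.*

*Proof.* (a) Let the lines be $pq$ and $\ell$, where $q$ is the rightmost of the four points. By (3), the slopes from earlier points to $q$ are either all larger or all smaller than the slope of $\ell$. (They are smaller exactly when $q=b_i$ and $a_i\in\ell$ for some $i$.) In the first case, $q$ is above $\ell$ and $pq$ has the larger slope. In the second, $q$ is below $\ell$ and $pq$ has the smaller slope. Either way, the lines meet to the left of $q$.

(b) Let the line have slope $\mu$, and let the left one of its two points be in twin $h$. By (3), $\mu$ is bounded and differs from both $2h$ and $2i$ by at least $1-o(1)$. Scale the plane by $1/R_i$, so that $D_i$ shrinks to the point $(1,2i)$. The intercept of the line becomes $(2h-\mu+o(1))R_h/R_i$. If $h>i$, this tends to infinity in absolute value. If $h<i$, the line tends to a line through the origin that misses $(1,2i)$.

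(c) Let $q$ be in twin $j>i$. By (3), the two slopes differ by at least $(1-o(1))\eta_j$, and $\eta_j\ge t\eta_i$. The slopes are bounded and $|pp'|=O(\eta_iR_i)$. So the lines meet within distance $O(R_i/t)$ of $a_i$. ∎

### Proof of part 2

Apply Lemma 3 to $X$, and assign each point of $X$ to one bar whose closure contains it. Call a bar *full* if it receives two points. Call an endpoint of a full bar *free* if it is not an endpoint of another full bar.

Let $f$ be the number of full bars, $F$ the number of free endpoints, and $g=k-1-2f$ the number of points not assigned to full bars. Then $s\ge f+g$. By genericity, no three full bars share an endpoint, so
$$V\ge F+(2f-F)/2=f+F/2.$$
Writing $E=\rho(k)-(k-1)$, we obtain from (2)
$$g\le E,\qquad F\le 2E+2. \tag{4}$$

**Claim.** $f\le 2F+g$.

Call a full bar *continuing* if its left endpoint is the right endpoint of a full bar. By Lemma 4(a), the $f$ right endpoints of full bars are distinct. Each is either free or the left endpoint of a continuing bar. It therefore suffices to show that there are at most $F+g$ continuing bars.

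Let $\sigma$ be a continuing bar with points $p,q$, from left to right. Let its left endpoint $v$ be the right endpoint of the full bar $\tau$, and let $u$ be the right one of the two points of $\tau$. Let $\{p,p'\}$ be the twin containing $p$, say twin $i$.

The path $u,v,p$ runs from left to right, so the slope of $up$ lies between those of $\tau$ and $\sigma$. If $p'=u$, then (3) shows that $up$ has smaller slope than both. If $p'=q$, it has larger slope than both. Thus $p'\notin\{u,q\}$. So the points of $\tau$ belong to earlier twins, and $q$ belongs to a later twin.

Now $v\notin D_i$ by Lemma 4(b), and also $q\notin D_i$. Hence
$$\sigma\text{ contains the entire chord of }D_i\text{ on its line.} \tag{5}$$

If $p'$ is not assigned to a full bar, charge $\sigma$ to $p'$.

Otherwise, let $\sigma'$ be the full bar of $p'$. By Lemma 4(c), the lines of $\sigma$ and $\sigma'$ meet at a point $z\in D_i$. By (5) we have $z\in\sigma$, so $z\notin\sigma'$. Thus $\sigma'$ has an endpoint on the closed segment $p'z\subset D_i$. This endpoint is free, because $\sigma$ has no endpoint in $D_i$ and the lines of all other full bars miss $D_i$ by Lemma 4(b). Charge $\sigma$ to this endpoint.

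In either case the charge lands in $D_i$. Moreover, $p'$ is not the left point of a continuing bar, since that bar would be full and would satisfy (5). So each disk receives at most one charge, and the claim follows.

Combining the claim with (4),
$$k-1=2f+g\le4F+3g\le 11E+8.$$
Together with $E\ge g\ge0$, this proves part 2. ∎

## 5. The exact values

Part 1 gives all the upper bounds in part 3. Trivially $\rho(3)\ge3$. Since the closure of a bar contains at most two points of $X$, Lemma 3 gives $\rho(k)\ge2\lceil(k-1)/2\rceil$. Hence $\rho(4)\ge4$ and $\rho(6)\ge6$.

For $k=5$ and $k=7$ we apply Lemma 3 to generic sets $X$ and define full bars as above. Observe that two full bars with a common endpoint contain two opposite sides of a convex quadrilateral on their four points.

**$k=5$.** Let $X$ be a triangle together with an interior point. If $s\ge3$, then (2) gives $\rho(5)\ge6$. If $s=2$, both bars are full and they share no endpoint. Then $V=4$, and (2) gives $\rho(5)\ge5$.

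**$k=7$.** Take a triangle $ABC$ and the points with barycentric coordinates
$$a=\tfrac15(1,2,2),\qquad b=\tfrac15(2,1,2),\qquad c=\tfrac15(2,2,1).$$
Let $X$ be a small generic perturbation of these six points. If $s\ge4$, then $\rho(7)\ge8$. Otherwise there are exactly three bars, all full. We show that no two share an endpoint. Then $V=6$, and (2) again gives $\rho(7)\ge8$.

The point $c$ lies inside the triangles $ABC$, $ABa$ and $ABb$. So, up to symmetry, the only convex quadrilaterals are $ABab$ and $Acab$. This leaves three possibilities for two bars with a common endpoint.

* **$AB$ and $ab$.** The third bar contains the open segment $Cc$, which crosses $ab$.
* **$Ab$ and $Ba$.** The common endpoint $z$ is close to $\frac14(1,1,2)$. The triangle $ABz$ has $c$ inside and $C$ outside. The segment $Cc$ misses $AB$, and it misses $z$ by genericity. So the third bar crosses $Az$ or $Bz$.
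* **$Ac$ and $ab$.** The common endpoint is close to $\frac15(-1,4,2)$. To reach it, the bar through $A$ and $c$ must cross the open segment $BC$, which lies in the third bar.

Each possibility contradicts the disjointness of the bars. This completes the proof of the theorem. ∎
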